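\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\epsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{\bf Remark}[section]

\begin{document}
\title{Peakon resolution and conservative solutions for the modified Camassa-Holm equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the modified Camassa-Holm (mCH) equation after blow-up, when the momentum $m$ is a finite Radon measure. We prove soliton resolution for nonnegative momentum of any size: every global weak solution that produces only a finite amount of energy converges in $H^1$ to an ordered, possibly infinite, train of peakons. We also determine in which sense energy can be conserved beyond blow-up. In the usual weak formulation, a continuation obeying the local conservation law of energy does not exist in general. In the formulation of Chang and Szmigielski, previously solved for finitely many peakons, we construct a global conservative solution for every finite signed measure. Every conservative solution with $m\geq0$ resolves into single peakons and bound pairs of peakons. The resolution theorems use no spectral theory. They follow from a monotonicity formula for the energy of the mass lying ahead of a Lagrangian label.
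\end{abstract}

\section{Introduction}
This paper is concerned with the modified Camassa-Holm (mCH) equation
\begin{equation}\label{mCH}
m_t+(Um)_x=0,\qquad U=u^2-u_x^2,\quad m=u-u_{xx},\quad x\in\R,~t>0,
\end{equation}
with initial condition $m(0)=m_0$. It is an integrable equation, found in \cite{Fokas,Fuchssteiner,OR,Qiao}. One has $u=G*m$ with $G(x)=\frac12e^{-|x|}$. Classical solutions conserve the energy
\[
E=\|u\|_{H^1}^2=\frac12\iint e^{-|x-x'|}\,m(dx)\,m(dx'),
\]
and the solitary waves are the peakons $u=pG(x-p^2t/6)$ \cite{GLOQ}.

Classical solutions can blow up in finite time \cite{GLOQ}. Using Lagrangian coordinates, Gao and Liu \cite{GL} showed that for $m_0\in C_c^1(\R)$ the momentum has a limit at the blow-up time $T_{max}$ in the space $\mathcal M(\R)$ of finite Radon measures. They also continued it as a global weak solution. Weak solutions are not unique \cite{GLsticky} and need not conserve $E$ \cite{AK,CS1}. We address two questions that this leaves open. What do the solutions look like for large times? Can a solution be continued with conservation of energy?

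The product $Um$ has two established meanings when $m$ has atoms. For $f\in BV(\R)$ let $f_\pm$ be the one-sided limits, $\av f=\frac12(f_-+f_+)$ and $[f]=f_+-f_-$. Set
\begin{equation}\label{velocity}
v(x)=v_\kappa[m](x):=\av U(x)+\kappa\, m(\{x\})^2,\qquad \kappa\in\{0,\tfrac16\}.
\end{equation}

\begin{definition}\label{def}
Let $m:[0,T)\to\mathcal M(\R)$ be bounded and weakly-$*$ continuous, and let $m_t+(vm)_x=0$ in distributions. We call $m$ a \emph{weak solution} if $\kappa=\frac16$, and a \emph{conservative solution} if $\kappa=0$. It is \emph{global} if $T=+\infty$.
\end{definition}

The choice $\kappa=\frac16$ gives the usual weak formulation, used in \cite{GLOQ,GLsticky,GL,GLL}; see \eqref{weakform}. The choice $\kappa=0$ is due to Chang and Szmigielski \cite{CS1,CS2}, who showed for peakons that it is the one compatible with the Lax pair. The two notions agree when $m$ has no atoms. In general they are different. In both cases, the source term in the local balance of energy is the measure
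\begin{equation}\label{nu}
\nu(t):=\kappa\sum_x m(\{x\},t)^2\,[U](x,t)\,\delta_x
\end{equation}
(Lemma \ref{energy}). A weak solution is \emph{admissible} if $\nu(t)\le0$ for a.e.\ $t$, which is the local energy inequality. More generally, a global weak solution has \emph{finite energy production} if
\begin{equation}\label{finite}
\int_0^\infty\nu^+(\R,t)\,dt<+\infty .
\end{equation}

Our results are the following four theorems. The first is soliton resolution for weak solutions.

\begin{theorem}\label{main1}
Let $m\ge0$ be a global weak solution with mass $M=m_0(\R)$ and finite energy production. Then there are $J\in\{0,1,2,\dots,\infty\}$, weights $p_1\ge p_2\ge\dots>0$ with $\sum_{j=1}^Jp_j\le M$, and Lipschitz curves $x_j(t)$ such that
\[
\lim_{t\to+\infty}\Big\|u(\cdot,t)-\sum_{j=1}^Jp_jG(\cdot-x_j(t))\Big\|_{H^1(\R)}=0 .
\]
Moreover, $x_j(t)/t\to p_j^2/6$ and $x_j(t)-x_{j+1}(t)\to+\infty$.
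\end{theorem}

There is no assumption of smallness, regularity or compact support, and no spectral assumption. The next theorem provides global solutions of both kinds. Part (i) has no sign condition.

\begin{theorem}\label{main2}
Let $m_0\in\mathcal M(\R)$ and $M=|m_0|(\R)>0$.\\
$\mathrm{(i)}$ There is a global conservative solution with $u\in C([0,+\infty);H^1(\R))$,
\[
E(t)=E(0)\quad\text{and}\quad |m(t)|(\R)\le M\qquad\text{for all }t\ge0 .
\]
It is nonnegative if $m_0$ is, and it satisfies
\begin{equation}\label{oleinik}
U(x',t)-U(x,t)\le\frac{x'-x}{h}+\frac{M^4}{8}h\qquad\text{for }x<x',~0<h\le t .
\end{equation}
$\mathrm{(ii)}$ If $m_0\ge0$, there is a global admissible weak solution $m\geq0$. If in addition $\supp m_0\subset[-L,L]$, it can be chosen so that in Theorem \ref{main1}
\[
J\ge1\quad\text{and}\quad p_1\ge\frac{M}{128(L+1)^2}.
\]
\end{theorem}

Applying (i) to $m(T_{max})$ continues every classical solution of \cite{GL} for all times with constant energy. By (ii), peakons do emerge from smooth data. For conservative solutions, resolution needs no admissibility condition.

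\begin{theorem}\label{main3}
Let $m\ge0$ be a global conservative solution. Then there are at most countably many measures $\mu_j$, each of the form
\[
p_j\delta_0\qquad\text{or}\qquad p_j\delta_0+p_j'\delta_{d_j}\qquad(p_j,p_j',d_j>0),
\]
and Lipschitz curves $x_j(t)$ with $|x_i(t)-x_j(t)|\to+\infty$ for $i\ne j$, such that
\begin{equation}\label{resolution}
\lim_{t\to+\infty}\Big\|u(\cdot,t)-\sum_j(G*\mu_j)(\cdot-x_j(t))\Big\|_{H^1(\R)}=0 .
\end{equation}
Moreover, $E(0)=\sum_j\|G*\mu_j\|_{H^1}^2$, and $x_j(t)/t\to\frac12p_jp_j'e^{-d_j}$ for each pair. If \eqref{oleinik} holds, there are no pairs.
\end{theorem}

The last theorem shows that the change of product in Theorem \ref{main2} (i) cannot be avoided. Let $\Phi(\xi,t)$ be the flow of $U$ for a classical solution with $m_0\in C_c^1(\R)$ and $T_{max}<+\infty$. By \cite[Theorem 1.1]{GL}, $\Phi_\xi(\cdot,T_{max})$ has a zero. We call the blow-up \emph{nondegenerate} if $\lim_{t\to T_{max}}u_x(\Phi(\xi_0,t),t)\neq0$ for some such zero $\xi_0$.

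\begin{theorem}\label{main4}
$\mathrm{(i)}$ After a nondegenerate blow-up, no weak solution with $\nu=0$ starts from $m(T_{max})$, on any time interval and whatever its sign. For every nonzero $m_0\in C_c^1(\R)$ and all large $\lambda$, the datum $\lambda m_0(\lambda x)$ leads to nondegenerate blow-up.\\
$\mathrm{(ii)}$ Let $m\ge0$ be a weak solution on $[0,T)$ with $\nu=0$, mass $M>0$ and $\supp m_0\subset[-L,L]$. Then either $m$ is a single peakon, or $T\le512(L+1)^3/M^2$.
\end{theorem}

\begin{remark}
Theorem \ref{main1} fails without \eqref{finite}: the measure $p(\delta_{ct}+\delta_{ct+d})$ is a weak solution for $d>0$ and $c=\frac16p^2+\frac12p^2e^{-d}$. Theorem \ref{main3} fails without the sign condition: for $e^d\delta_{-d}-\delta_0+e^d\delta_d$ one has $U\equiv0$, so this is a stationary conservative solution. We do not know whether Theorem \ref{main1} holds for signed $m$. We make no uniqueness claim in Theorem \ref{main2}.
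\end{remark}

We now compare these results with earlier work on the mCH equation and on the Camassa-Holm (CH) equation \cite{CH}.

$\bullet$ \emph{Long time behavior.} For the CH equation, Eckhardt and Teschl \cite{ET} obtained resolution into peakons by inverse spectral theory, and Molinet \cite{Molinet} proved asymptotic stability of peakons for $m\ge0$. For the mCH equation, the Lax pair is not compatible with weak solutions that have atoms \cite{CS1,AK}. Orbital stability of peakons, during the life of a strong solution, was proved in \cite{QLL}. The asymptotics in \cite{YF,BKS} require linear dispersion or a nonzero background. The closest result is that of Chang and Szmigielski \cite{CS2}. They solved the positive conservative $N$-peakon system explicitly and found that, under conditions excluding collisions, the peakons form pairs. Theorem \ref{main3} shows that singles and pairs are the only asymptotic states for arbitrary nonnegative measures, through all collisions.

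$\bullet$ \emph{Conservative solutions.} The CH equation has global conservative solutions in the usual weak sense \cite{BC}. Theorem \ref{main4} rules out the analogous statement for the mCH equation with measure-valued momentum. With the product of \cite{CS1}, Gao \cite{Gao} constructed global conservative $N$-peakon solutions by sticky collisions and showed that splitting destroys uniqueness. That product is not continuous under weak convergence of $m$, so the compactness arguments used for weak solutions in \cite{GLsticky,GL,GLL} do not reach general data. Estimate \eqref{oleinik} overcomes this. For another approach to weak solutions, see \cite{Zhang}.

$\bullet$ \emph{Methods.} We label particles by mass, as is done for pressureless gases in \cite{NS,BGSW}. The main new tool is the exact formula \eqref{mono}. It plays the role of the almost monotonicity estimates of \cite{MM,Molinet}, but needs no closeness to a soliton. For existence, we combine the sticky particles of \cite{GLsticky,Gao} with the splitting of rarefactions familiar from front tracking \cite{Dafermos}. Identifying limit trajectories through a one-sided estimate follows the idea of \cite{PR} and the theory of generalized characteristics \cite{Dafermos}.

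The paper is organized as follows. Section \ref{sec2} derives the energy balance and the Lagrange dynamics for measures. Section \ref{sec3} proves the monotonicity formula, and Section \ref{sec4} deduces Theorems \ref{main1} and \ref{main3}. Theorem \ref{main2} is proved in Section \ref{sec5}, and Theorem \ref{main4} in Section \ref{sec6}.

\section{Energy balance and Lagrange dynamics for measures}\label{sec2}
In this section, a solution means either kind of solution in Definition \ref{def}.

\subsection{Energy balance}
Let $|m|(\R)\le M$, and set $a=u+u_x$, $b=u-u_x$. Then $U=ab$. With $p=m(\{x\})$,
\[
a_+(x)=\int_{(x,\infty)}e^{x-x'}m(dx'),\quad b_-(x)=\int_{(-\infty,x)}e^{x'-x}m(dx'),\quad a_-=a_++p,\quad b_+=b_-+p .
\]
Consider the polynomial $\theta\mapsto(a_++\theta p)(b_-+(1-\theta)p)$ on $[0,1]$. The mean of its two end values is $v_0(x)$, and its integral is $v_{1/6}(x)$. Hence
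\begin{equation}\label{bounds}
|u|,|u_x|\le\frac M2,\qquad |U|,|v|\le\frac{M^2}4,\qquad\text{and }U,v\ge0\text{ if }m\ge0 .
\end{equation}
The product rule $(fg)_x=\av fg_x+\av gf_x$ for $BV$ functions, together with $u_{xx}=u-m$, gives the following identities between measures:
\begin{gather}
U_x=2\av{u_x}m=(a_+-b_-)m,\qquad vU_x=\tfrac12(U^2)_x+\nu,\label{Ux}\\
v_{1/6}\,m=u^3+uu_x^2-\tfrac13(u^3)_{xx}+\tfrac13(u_x^3)_x .\label{weakform}
\end{gather}
By \eqref{weakform}, our weak formulation is the one in \cite[Section 6]{GL}.

\begin{lemma}\label{energy}
Let $m$ be a solution with $|m(t)|(\R)\le M$, and let $W=G*(vm)$. Then $u\in C([0,T);H^1(\R))$ and
\begin{gather}
(u^2+u_x^2)_t+\big(2uW-\tfrac12U^2\big)_x=\nu,\label{balance}\\
U_t+\tfrac12(U^2)_x=f-\nu,\qquad f:=2(u_xW-uW_x),\quad |f|\le M^4/4 .\label{burgers}
\end{gather}
In particular, $E(t)=E(0)+\int_0^t\nu(\R,s)\,ds$, and conservative solutions have constant energy.
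\end{lemma}

\begin{proof}
Convolving the equation with $G$ gives $u_t=-W_x$ and $u_{xt}=vm-W$. Thus $u$ and $u_x$ are Lipschitz in $t$ with values in $L^1$. As they are bounded, $u$ is continuous in $H^1$.

Let $\rho_\delta$ be an even mollifier in $x$ and $q^\delta=\rho_\delta*u_x$. Then $\partial_t(q^\delta)^2=2q^\delta\,\rho_\delta*(vm-W)$. For a test function $\phi$, the functions $\rho_\delta*(\phi q^\delta)$ are bounded and converge at every point to $\phi\av{u_x}$. By dominated convergence and \eqref{Ux},
\[
(u_x^2)_t=2\av{u_x}vm-2u_xW=\tfrac12(U^2)_x+\nu-2u_xW .
\]
Combining this with $(u^2)_t=-2uW_x$ gives \eqref{balance} and \eqref{burgers}. The bound on $f$ follows from $|W|,|W_x|\le M^3/8$. The flux in \eqref{balance} is bounded in $L^1(\R)$, so we may integrate over $\R$.
\end{proof}

\subsection{Lagrange dynamics in the mass variable}
Let $m\ge0$ be a solution. By a cutoff argument,
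\begin{equation}\label{test}
\frac d{dt}\int\phi\,dm(t)=\int(\phi_t+v\phi_x)\,dm(t)
\end{equation}
holds in integrated form for all bounded smooth $\phi$ with bounded derivatives. In particular, the mass $M=m(\R,t)$ is constant, and we assume $M>0$. For a label $y\in(0,M)$ define
\[
X(y,t):=\inf\{x:\ m((-\infty,x],t)\ge y\}.
\]
Then $X(\cdot,t)$ is nondecreasing, and $m(t)$ is the image of Lebesgue measure on $(0,M)$ under $X(\cdot,t)$.

\begin{lemma}\label{lagrange}
We have $0\le X(y,t)-X(y,s)\le\frac14M^2(t-s)$ for $s<t$, and
\begin{equation}\label{dynamics}
\dot X(y,t)=v(X(y,t),t)\qquad\text{for a.e. }(y,t).
\end{equation}
\end{lemma}

\begin{proof}
Let $\phi$ be nondecreasing. By \eqref{bounds} and \eqref{test}, $\int\phi(x)\,dm(t)$ is nondecreasing in $t$, and $\int\phi(x-\frac14M^2t)\,dm(t)$ is nonincreasing. Approximating step functions by such $\phi$ gives the first claim.

By Fubini's theorem, for a.e.\ $t>0$ the derivative $\dot X(y,t)$ exists for a.e.\ $y$. Suppose it exists at $y<z$, and $X(y,t)=X(z,t)$. The nonnegative function $X(z,\cdot)-X(y,\cdot)$ then has a minimum at $t$, so the two derivatives agree. Therefore $\dot X(\cdot,t)=w(X(\cdot,t))$ a.e., for a bounded Borel function $w$. Differentiate $\int\phi(X(y,t))\,dy$ and compare with \eqref{test}, with $\phi'$ in a countable dense subset of $C_c(\R)$. For a.e.\ $t$ we get $w=v(\cdot,t)$ almost everywhere with respect to $m(t)$.
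\end{proof}

For $y<z$ set $k(y,z,t):=e^{X(y,t)-X(z,t)}\in(0,1]$. Omitting $t$, define
\[
A(y)=\int_y^Mk(y,z)\,dz,\quad B(y)=\int_0^yk(z,y)\,dz,\quad V(y)=A(y)B(y)=\iint_{z<y<z'}k(z,z')\,dz\,dz' .
\]
The function $V$ is Lipschitz on $[0,M]$, and $V_y=A-B$.

A \emph{block} is a maximal open interval on which $X(\cdot,t)$ is constant. Blocks correspond to atoms of $m(t)$. Let $Z(t)$ be the complement in $[0,M]$ of the union of the blocks. Then $v(X)=V$ a.e.\ on $Z(t)$. On a block $(\alpha,\beta)$, the description of $v$ before \eqref{bounds} reads
\begin{equation}\label{block}
v_{1/6}(X)=\frac1{\beta-\alpha}\int_\alpha^\beta V\,dy,\qquad v_0(X)=\frac{V(\alpha)+V(\beta)}2 .
\end{equation}
Summing over blocks, we obtain for a.e.\ $t$ and all $y\in Z(t)$
\begin{equation}\label{sumblocks}
\int_0^y\dot X\,dz=\int_0^yV\,dz\quad\text{if }\kappa=\tfrac16,\qquad\quad
\int_0^y\dot X\,V_y\,dz=\tfrac12V(y)^2\quad\text{if }\kappa=0 .
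\end{equation}

We also record that a nonnegative weak solution cannot stay in a bounded interval.

\begin{lemma}\label{escape}
Let $m\ge0$ be a weak solution with mass $M>0$, supported in $[-L,3L+2]$ for $0\le t\le t_1$. Then $t_1<T_*:=512(L+1)^3/M^2$.
\end{lemma}

\begin{proof}
Since $\int_{-1}^1G>\frac12$, the integral of $u$ over $[-L-1,3L+3]$ is at least $M/2$. By \eqref{weakform} and H\"older's inequality,
\[
\frac d{dt}\int x\,dm(t)=\int(u^3+uu_x^2)\,dx\ge\frac{M^3}{128(L+1)^2}.
\]
On the other hand, $\int x\,dm(t)$ increases by less than $4(L+1)M$.
\end{proof}

\section{A monotonicity formula}\label{sec3}
Let $m\geq0$ be a solution. We consider the energy that the mass ahead of the label $y$ would have on its own:
\[
R(y,t):=\iint_{y<z<z'<M}k(z,z',t)\,dz\,dz'=\int_y^MA(z,t)\,dz .
\]
Note that $0\le R\le M^2/2$ and $R(0,t)=E(t)$. The next result says that $R$ can decrease only through dissipation.

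\begin{proposition}\label{monoprop}
Fix $y\in(0,M)$. At time $t$, let $x=X(y,t)$ and $p=m(\{x\})$, and let $\theta$ be the length of $\{z>y:X(z,t)=x\}$. Let $\widetilde m$ be the restriction of $m$ to $(x,\infty)$, and set
\[
K(y,t):=\int_{(x,\infty)}e^{x-x'}\,v_\kappa[\widetilde m](x')\,m(dx')\ge0 .
\]
Then, for a.e.\ $t$,
\begin{equation}\label{mono}
\partial_tR(y,t)=\nu((x,\infty),t)+B(y,t)K(y,t)+\theta\,a_+(x)\Big(\frac12U_-(x)+\kappa p^2\Big).
\end{equation}
\end{proposition}

\begin{proof}
We write $a_+,b_+,U_\pm$ for the values at $x$, and put $S=\int_{(x,\infty)}e^{x-x'}v(x')\,m(dx')$.

\emph{Step 1.} By \eqref{dynamics},
\[
\partial_tR=\iint_{y<z<z'}k(z,z')\big(v(X(z))-v(X(z'))\big)\,dz\,dz' .
\]
Pairs with $X(z)=X(z')$ contribute nothing. Pairs with $X(z)=x<X(z')$ contribute $\theta(v(x)a_+-S)$. For $x'>x$ we have
\[
\int_{(x,x')}e^{x''-x'}m(dx'')=b_-(x')-b_+e^{x-x'}.
\]
Hence, by \eqref{Ux}, the pairs with $x<X(z)<X(z')$ contribute
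\[
\int_{(x,\infty)}v(x')\big(a_+(x')-b_-(x')+b_+e^{x-x'}\big)m(dx')=\nu((x,\infty))-\tfrac12U_+^2+b_+S .
\]
Altogether,
\begin{equation}\label{step1}
\partial_tR=\nu((x,\infty))-\tfrac12a_+^2b_+^2+(b_+-\theta)S+\theta a_+v(x).
\end{equation}

\emph{Step 2.} On $(x,\infty)$, the measures $m$ and $\widetilde m$ have the same atoms and the same function $a$. Their functions $b$ differ by $b_+e^{x-x'}$. Thus, with $g(x')=e^{x-x'}a(x')$,
\[
v(x')=v_\kappa[\widetilde m](x')+b_+\av g(x')\qquad\text{for }x'>x .
\]
The derivative of $g$ is $-e^{x-x'}m$, so $\int_{(x,\infty)}\av g\,e^{x-x'}m(dx')=\frac12a_+^2$. Therefore $S=K+\frac12a_+^2b_+$, and \eqref{step1} becomes
\[
\partial_tR=\nu((x,\infty))+(b_+-\theta)K+\theta a_+\big(v(x)-\tfrac12U_+\big).
\]
Since $b_+-\theta=B(y)$, this is \eqref{mono}.
\end{proof}

\begin{corollary}\label{limitR}
Under the assumptions of Theorem \ref{main1} or Theorem \ref{main3}, for every $y\in(0,M)$ the limit $\lim_{t\to+\infty}R(y,t)$ exists, and
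\begin{equation}\label{morawetz}
\int_0^\infty B(y,t)K(y,t)\,dt<+\infty .
\end{equation}
\end{corollary}

\begin{proof}
Since $E\ge0$, Lemma \ref{energy} and \eqref{finite} give $\int_0^\infty\nu^-(\R,t)\,dt<+\infty$. For $\kappa=0$ this is trivial. The function $R(y,t)+\int_0^t\nu^-(\R,s)\,ds$ is therefore bounded and Lipschitz. By \eqref{mono}, its derivative is at least $BK\ge0$.
\end{proof}

\section{Resolution into peakons}\label{sec4}
In this section, $m$ satisfies the assumptions of Theorem \ref{main1} or Theorem \ref{main3}, with $M>0$. All limits are taken as $t\to+\infty$. We first show that the mass separates into clusters with limiting shapes, and then identify the shapes and their speeds.

\subsection{Formation of clusters}
\begin{proposition}\label{clusters}
There are a countable set $\mathcal N$, disjoint open intervals $I_j\subset(0,M)$, and Lipschitz curves $x_j$ with $|x_i-x_j|\to+\infty$ for $i\ne j$, such that:\\
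$\mathrm{(a)}$ for $y\in I_j\setminus\mathcal N$, the difference $X(y,t)-x_j(t)$ has a finite limit $X_j(y)$;\\
$\mathrm{(b)}$ $k(y,z,t)\to0$ whenever the interval $(y,z)$ is not contained in one of the $I_j$.\\
If $\mu_j$ is the image under $X_j$ of Lebesgue measure on $I_j$, then \eqref{resolution} holds and $E(t)\to\sum_j\|G*\mu_j\|_{H^1}^2$.
\end{proposition}

\begin{proof}
\emph{Step 1. Convergence of $A$.} From the definition of $A$,
\begin{equation}\label{semi}
A(y,t)\le A(z,t)+z-y\qquad\text{for }y\le z .
\end{equation}
Thus $\frac12y^2-R(y,t)$ is convex in $y$, and $y+A(y,t)$ is a subgradient at $y$. These convex functions converge pointwise by Corollary \ref{limitR}. Their subgradients converge wherever the limit is differentiable. So $A(y,t)\to A_\infty(y)$ outside a countable set $\mathcal N$. Set
\[
Y:=\{y\in(0,M)\setminus\mathcal N:\ A_\infty(y)>0\}.
\]

\emph{Step 2. For $y<z$ in $Y$, $k(y,z,t)$ has a limit.} The function $w\mapsto\int_w^Me^{-X}=e^{-X(w)}A(w)$ is positive and locally Lipschitz. Its logarithmic derivative is $-1/A(w)$. Hence
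\[
k(y,z,t)=\frac{A(y,t)}{A(z,t)}\exp\Big(-\int_y^z\frac{dw}{A(w,t)}\Big).
\]
If $\liminf_{t}\inf_{[y,z]}A(\cdot,t)>0$, the claim follows by dominated convergence. Otherwise there are $t_n\to+\infty$ and $w_n\to w_*$ in $[y,z]$ with $A(w_n,t_n)\to0$. By \eqref{semi}, $0<A_\infty(y)\le w_*-y$, and $A_\infty(w)\le w_*-w$ for $w\in(y,w_*)\setminus\mathcal N$. Thus $\int_y^zdw/A_\infty=+\infty$, and Fatou's lemma gives $k(y,z,t)\to0$.

\emph{Step 3. The intervals.} By Step 2, $X(z,t)-X(y,t)$ has a limit in $[-\infty,+\infty]$ for all $y,z\in Y$. Call $y$ and $z$ equivalent if this limit is finite.

Let $y<z$ be any labels with $\limsup k(y,z,t)>0$. For $w\in(y,z)$ we have $A(w,t)\ge(z-w)k(y,z,t)$, so $(y,z)\setminus\mathcal N\subset Y$. By the monotonicity of $X$, all points of $[y,z]\cap Y$ are equivalent.

For each equivalence class with more than one point, let $I_j$ be the interior of its convex hull. By the last paragraph, $I_j\setminus\mathcal N$ lies in the class, the $I_j$ are disjoint, and (b) holds. Choose $y_j\in I_j\setminus\mathcal N$ and set $x_j(t)=X(y_j,t)$. This gives (a) and the separation of the curves.

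\emph{Step 4. Convergence in $H^1$.} We have $u(\cdot,t)=\int_0^MG(\cdot-X(y,t))\,dy$ as an integral in $H^1$. Let $D=(0,M)\setminus\bigcup_jI_j$. By (b),
\[
\Big\|\int_DG(\cdot-X(y,t))\,dy\Big\|_{H^1}^2=\iint_{y<z,\ y,z\in D}k(y,z,t)\,dy\,dz\to0 .
\]
By (a), the continuity of translations in $H^1$ and dominated convergence,
\[
\sum_j\int_{I_j}\big\|G(\cdot-X(y,t))-G(\cdot-x_j(t)-X_j(y))\big\|_{H^1}\,dy\to0 .
\]
This proves \eqref{resolution}. The limit of $E(t)=\iint_{y<z}k$ follows from (a) and (b) in the same way.
\end{proof}

\subsection{Shapes and speeds of the clusters}
\begin{lemma}\label{shape}
The support of $\mu_j$ is one point if $\kappa=\frac16$, and at most two points if $\kappa=0$.
\end{lemma}

\begin{proof}
Let $n=2$ if $\kappa=\frac16$ and $n=3$ if $\kappa=0$. Suppose that the support has at least $n$ points. Then $I_j$ contains compact intervals $\Delta_1<\dots<\Delta_n$ of positive length, with endpoints outside $\mathcal N$, such that $X_j(\max\Delta_i)<X_j(\min\Delta_{i+1})$. For large $t$ the sets $X(\Delta_i,t)$ are disjoint. Moreover, there is $\sigma>0$ such that $k\ge\sigma$ for large $t$ and all pairs of labels in $[\min\Delta_1,\max\Delta_n]$.

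Take $y=\max\Delta_1$ in Proposition \ref{monoprop}. Then $B(y,t)\ge\sigma|\Delta_1|$, and
\[
K(y,t)=\int_{y+\theta}^Mk(y,z)\,v_\kappa[\widetilde m](X(z))\,dz,\qquad y+\theta\le\min\Delta_2 .
\]

Let $\kappa=\frac16$. The factor $k(y,\cdot)$ is constant on blocks. So by \eqref{block}, applied to $\widetilde m$, we may replace $v_\kappa[\widetilde m](X(z))$ by $\widetilde V(z)=\iint_{y+\theta<w<z<w'}k(w,w')\,dw\,dw'$. On $\Delta_2$ we have $\widetilde V(z)\ge\sigma(z-\min\Delta_2)(\max\Delta_2-z)$. Hence $K\ge\frac16\sigma^2|\Delta_2|^3$.

Let $\kappa=0$, and let $\widetilde U$ be the function $U$ of $\widetilde m$. For $z\in\Delta_2$,
\[
v_0[\widetilde m](X(z))\ge\tfrac12\widetilde U_+(X(z))\ge\tfrac12\sigma(z-\min\Delta_2)|\Delta_3| .
\]
Hence $K\ge\frac14\sigma^2|\Delta_2|^2|\Delta_3|$.

In both cases $BK$ has a positive lower bound for large $t$, contradicting \eqref{morawetz}.
\end{proof}

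We add a constant to each $x_j$ so that the leftmost atom of $\mu_j$ is at $0$. By Proposition \ref{clusters}, $k(\cdot,\cdot,t)$ converges in $L^1$. Therefore $V(\cdot,t)$ converges in $W^{1,1}(0,M)$ to a function $V_\infty$. It vanishes outside $\bigcup_jI_j$, and
\[
V_\infty(y)=\iint_{z<y<z',\ z,z'\in I_j}e^{X_j(z)-X_j(z')}\,dz\,dz'\qquad\text{for }y\in I_j .
\]
Call $y\in[0,M]$ \emph{separating} if $\operatorname{dist}(y,Z(t))\to0$. Every $y\notin\bigcup_jI_j$ is separating by (b), and every jump point of $X_j$ is separating by (a). Both sides of the identities \eqref{sumblocks} are Lipschitz in $y$, uniformly in $t$. So these identities hold at separating labels up to an error $o(1)$.

Finally, set $c(y,t)=(X(y,t)-X(y,0))/t\in[0,M^2/4]$. For a.e.\ $y\in I_j$ we have $c(y,t)-x_j(t)/t\to0$.

\begin{proof}[Proof of Theorem \ref{main1}]
By Lemma \ref{shape}, $\mu_j=p_j\delta_0$ with $p_j=|I_j|$. If $I_j=(\alpha,\beta)$, then $V_\infty(y)=(y-\alpha)(\beta-y)$ on $I_j$. Apply \eqref{sumblocks} at $\alpha$, $\beta$ and $M$, and average in time. This gives
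\[
\int_{I_j}c(y,t)\,dy\to\frac{p_j^3}6,\qquad\int_0^Mc(y,t)\,dy\to\sum_j\frac{p_j^3}6 .
\]
Hence $x_j(t)/t\to p_j^2/6$. Since $c\ge0$, it also follows that $c(\cdot,t)\to c_\infty$ in $L^1$, where $c_\infty=p_j^2/6$ on $I_j$ and $c_\infty=0$ on $D$.

The functions $X(\cdot,t)/t$ are nondecreasing and tend to $c_\infty$ in measure. So $c_\infty$ is nondecreasing outside a null set. Every interval to the right of $I_j$ therefore has length at least $p_j$, and there are only finitely many of them. Numbering the intervals from right to left gives $p_1\ge p_2\ge\cdots$ and $x_j-x_{j+1}\to+\infty$. The convergence in $H^1$ is \eqref{resolution}.
\end{proof}

\begin{remark}
The proof identifies the mass in each peakon: $I_j=(M-\sum_{i\le j}p_i,\ M-\sum_{i<j}p_i)$. The remaining mass stays behind the train, has zero asymptotic speed, and carries no energy in the limit.
\end{remark}

\begin{proof}[Proof of Theorem \ref{main3}]
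The decomposition and the energy identity follow from Proposition \ref{clusters}, Lemma \ref{shape} and Lemma \ref{energy}. Let $\mu_j$ be a pair, $I_j=(\alpha,\beta)$ and $\gamma=\alpha+p_j$. The labels $\alpha$ and $\gamma$ are separating, $V_\infty(\alpha)=0$, and $V_\infty(\gamma)=p_jp_j'e^{-d_j}>0$. By \eqref{sumblocks},
\[
\int_\alpha^\gamma\dot X\,V_\infty'\,dy=\tfrac12V_\infty(\gamma)^2+o(1).
\]
Averaging in time gives $V_\infty(\gamma)\,x_j(t)/t\to\frac12V_\infty(\gamma)^2$, which is the stated speed.

By \eqref{resolution}, $u(\cdot+x_j(t),t)\to G*\mu_j$ in $H^1_{loc}$. If \eqref{oleinik} holds, the function $U$ of $\mu_j$ satisfies the same inequality for every $h>0$, so it has no upward jump. For a pair it has an upward jump at $0$. Hence there are no pairs.
\end{proof}

\section{Global existence by a splitting particle method}\label{sec5}
In this section we prove Theorem \ref{main2}. Throughout, either $\kappa=0$, or $\kappa=\frac16$ and $m_0\ge0$.

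\subsection{The particle method and a one-sided estimate}
Let $m=\sum_{i=1}^np_i\delta_{x_i}$ with $x_1<\dots<x_n$ and $\sum|p_i|\le M$. On the $i$-th gap $(x_i,x_{i+1})$, $U$ has the constant value
\begin{equation}\label{Vi}
V_i=\sum_{j\le i<l}p_jp_le^{x_j-x_l}.
\end{equation}
On the two unbounded gaps it equals $V_0=V_n=0$. The particles move by
\begin{equation}\label{ode}
\dot x_i=\tfrac12(V_{i-1}+V_i)+\kappa p_i^2 .
\end{equation}
By \eqref{bounds}, $|\dot x_i|\le M^2/4$, and hence $|\dot V_i|\le M^4/8$.

Fix $\e>0$. Choose finitely supported measures $m_{0,\pm}^\e\geq0$ with the same masses as $m_0^\pm$, which converge narrowly to $m_0^\pm$ as $\e\to0$. If $\supp m_0\subset[-L,L]$, take them supported there. Starting from $m^\e_{0,+}-m^\e_{0,-}$, solve \eqref{ode} with the following two rules.

\emph{Merging.} Particles that meet are replaced by one particle carrying their total weight. Particles of weight zero are kept.

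\emph{Splitting.} At the times $0,\e,2\e,\dots$, after any merging, we split each particle with $V_{i-1}<V_i$. Let $q_\pm$ be the one-sided values of $u_x$ at this particle, so that $p_i=q_--q_+$ and $|q_-|>|q_+|$. Put $q_*=|q_+|\sgn q_-$. Go monotonically from $q_-$ to $q_*$ in finitely many steps of size at most $\e$. If $q_*\neq q_+$, add one last step from $q_*$ to $q_+$. Each step from $q$ to $q'$ becomes a particle of weight $q-q'$ at $x_i$, and the new particles are indexed in the order of the steps.

The new weights have the sign of $p_i$ and add up to $p_i$. Formula \eqref{Vi} assigns to the new gaps, which have length zero, the values $u(x_i)^2-q^2$. These values increase strictly from $V_{i-1}$ to $V_i$ along the small steps, and do not change across the last step. The velocity of a small piece lies strictly between its two adjacent values, and the velocity of the last piece is at least $V_i$. So the new velocities are strictly increasing, and the pieces separate at once.

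There are finitely many mergers between two splitting times. We thus obtain an exact global solution $m^\e$ in the sense of Definition \ref{def}, with $|m^\e(t)|(\R)\le M$. If $m_0\ge0$, all weights are positive.

\begin{lemma}\label{smalljumps}
There is $C=C(M)$ such that $V_i-V_{i-1}\le\eta:=C\e$ for all particles and all $t>0$.
\end{lemma}

\begin{proof}
\emph{The case $\kappa=0$.} Just after a splitting time, $V_i-V_{i-1}\le M\e$. Along \eqref{ode}, this difference grows at rate at most $M^4/4$. Suppose that the particles $i,\dots,l$ merge. Their incoming velocities are nonincreasing, that is, $V_{j+1}\le V_{j-1}$ for $i\le j<l$. Hence $V_l\le\max(V_{i-1},V_i)$. The jump $V_l-V_{i-1}$ of the new particle is therefore at most $\max(0,V_i-V_{i-1})$. We may take $C=M+M^4/4$.

\emph{The case $\kappa=\frac16$.} Here $q_->q_+$ at each particle, so $V_i-V_{i-1}\le M(q_--|q_+|)^+$. Just after a splitting time, $q_--|q_+|\le\e$. Along \eqref{ode}, $|\dot q_\pm|\le M^3/8$.

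At a merger, let $q_0>q_1>\dots>q_l$ be the limiting values of $u_x$ around and between the merging particles. The velocity of the first particle minus that of the second is
\[
-\tfrac13(q_0-q_2)(q_0+q_1+q_2)\ge0 .
\]
So $q_0+q_1+q_2\le0$, and in particular $q_2<0$. The new particle has $q_0-|q_l|\le q_0+q_2$. This is at most $0$ if $q_1\ge0$, and at most $q_0-|q_1|$ if $q_1<0$. The same constant $C$ works.
\end{proof}

\begin{lemma}\label{onesided}
Let $\kappa=0$. For $x<x'$ and $0<h\le t$,
\[
U^\e(x',t)-U^\e(x,t)\le\eta+\frac{x'-x}h+\frac{M^4}8h .
\]
\end{lemma}

\begin{proof}
For gaps $j<l$, let $\ell_{jl}=x_l-x_{j+1}\ge0$ be the distance between them. By Lemma \ref{smalljumps}, $\dot x_l\ge V_l-\eta/2$ and $\dot x_{j+1}\le V_j+\eta/2$. Thus $\dot\ell_{jl}\ge V_l-V_j-\eta$. Put $s=t-h$, and for $\tau\in[s,t]$ define
\[
\Lambda(\tau):=\max_{j<l}\big\{(\tau-s)(V_l-V_j-\eta)-\ell_{jl}\big\}.
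\]
Then $\Lambda(s)\le0$. Along \eqref{ode}, each term in the maximum has derivative at most $(\tau-s)M^4/4$.

A merger only removes gaps, so it does not increase $\Lambda$. Splitting the particle $i$ creates gaps at $x_i$ with values in $[V_{i-1},V_i]$. If $l$ is such a gap, replace it by the old gap $i$. If $j$ is such a gap, replace it by the old gap $i-1$. This keeps the order and the distance, and does not decrease $V_l-V_j$. So splitting does not increase $\Lambda$ either. Hence $\Lambda(t)\le M^4h^2/8$, which gives the claim.
\end{proof}

\subsection{Convergence}
\begin{proof}[Proof of Theorem \ref{main2}]
\emph{Step 1. Compactness.} Let $\Gamma$ be the space of $\frac14M^2$-Lipschitz paths $\gamma:[0,+\infty)\to\R$, with locally uniform convergence, and let $e_t(\gamma)=\gamma(t)$. From each initial particle, start a random path that follows the particle through mergers. At a splitting, the path follows each piece with probability equal to the weight of the piece divided by $p_i$. Integrating the laws of these paths against $m_{0,\pm}^\e$ gives nonnegative measures $\Pi_\pm^\e$ on $\Gamma$. By induction over mergers and splittings,
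\[
m^\e(t)=e_t\#(\Pi_+^\e-\Pi_-^\e).
\]
On a bounded time interval there are finitely many possible paths. So every path in the support of $\Pi^\e_\pm$ satisfies $\dot\gamma=v^\e(\gamma,t)$ a.e.

The initial measures are tight. By the Arzel\`a-Ascoli and Prokhorov theorems, $\Pi_\pm^\e\to\Pi_\pm$ narrowly along a subsequence. Define $m(t)=e_t\#(\Pi_+-\Pi_-)$. This curve is weakly-$*$ continuous, starts from $m_0$, and satisfies $|m(t)|(\R)\le M$. It is nonnegative if $m_0$ is.

For each $t$, $u^\e(x,t)\to u(x,t)$ for all $x$. Also $u_x^\e(x,t)\to u_x(x,t)$ unless $x$ is one of the countably many atoms of $e_t\#(\Pi_++\Pi_-)$. All these functions are uniformly bounded.

\emph{Step 2. Proof of $\mathrm{(i)}$.} Let $\kappa=0$. Lemma \ref{onesided} gives \eqref{oleinik}. Passing to the limit in \eqref{burgers} gives
\begin{equation}\label{limitburgers}
U_t+\tfrac12(U^2)_x\in L^\infty(\R\times(0,+\infty)).
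\end{equation}
Let $\gamma\in\supp(\Pi_++\Pi_-)$. There are $\gamma^\e\in\supp(\Pi^\e_++\Pi^\e_-)$ with $\gamma^\e\to\gamma$. Fix $t>0$ and a point $x<\gamma(t)$ where $U^\e(x,t)\to U(x,t)$. By Lemma \ref{onesided},
\[
\limsup_{\e\to0}\av{U^\e}(\gamma^\e(t),t)\le U(x,t)+\frac{\gamma(t)-x}h+\frac{M^4}8h .
\]
Let $x\to\gamma(t)$ and then $h\to0$. The upper limit is at most $U_-(\gamma(t),t)$. In the same way, the lower limit is at least $U_+(\gamma(t),t)$. Integrating $\dot\gamma^\e=\av{U^\e}(\gamma^\e,t)$ and using Fatou's lemma, we obtain
\begin{equation}\label{filippov}
U_+(\gamma(t),t)\le\dot\gamma(t)\le U_-(\gamma(t),t)\qquad\text{for a.e. }t .
\end{equation}

Next, test \eqref{limitburgers} with $\psi(t)(1-|x-\gamma(t)|/\delta)^+$, where $\psi\in C_c^\infty(0,+\infty)$, and let $\delta\to0$. This gives $\dot\gamma\,[U]=\frac12[U^2]$ along $\gamma$ for a.e.\ $t$. Hence $\dot\gamma=\av U(\gamma,t)$ where $[U]\neq0$. Where $[U]=0$, the same equality follows from \eqref{filippov}. Therefore, for $\phi\in C_c^\infty(\R)$,
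\[
\int\phi\,dm(t)-\int\phi\,dm_0=\int_\Gamma\int_0^t\phi'(\gamma)\dot\gamma\,ds\,d(\Pi_+-\Pi_-)=\int_0^t\int\phi'\av U\,dm(s)\,ds .
\]
So $m$ is a conservative solution, and Lemma \ref{energy} gives the remaining assertions.

\emph{Step 3. Proof of $\mathrm{(ii)}$.} Let $\kappa=\frac16$ and $m_0\ge0$. By \eqref{weakform} and Step 1, $m$ is a weak solution. Also by \eqref{weakform},
\[
W=\tfrac13u^3+G*\big(\tfrac23u^3+uu_x^2\big)+\tfrac13G'*u_x^3 ,
\]
so $W^\e\to W$ pointwise and boundedly. Then \eqref{balance} shows that $\nu^\e\to\nu$ in distributions. By Lemma \ref{smalljumps}, the positive part of $\nu^\e(t)$ has mass at most $M^2\eta/6$. Hence $m$ is admissible.

Now let $\supp m_0\subset[-L,L]$. The rightmost particle never splits, because $V_n=0\le V_{n-1}$. So its weight $P(t)$ is nondecreasing. Its velocity is at most
\[
\tfrac12P(M-P)+\tfrac16P^2\le\tfrac12MP .
\]
No particle moves to the left. By Lemma \ref{escape}, the rightmost one passes $3L+2$ by time $T_*$. Thus $2(L+1)\le\frac12MP(T_*)T_*$, which gives
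\[
P(t)\ge P_*:=\frac M{128(L+1)^2}\qquad\text{for }t\ge T_* .
\]
For fixed $t$, the position of this particle is bounded uniformly in $\e$. So $m(t)$ has an atom of weight at least $P_*$, and $\|u(\cdot,t)\|_{L^\infty}\ge P_*/2$ for $t\ge T_*$. By Theorem \ref{main1}, this norm tends to $0$ if $J=0$ and to $p_1/2$ otherwise. Hence $J\ge1$ and $p_1\ge P_*$.
\end{proof}

\section{Failure of local energy conservation for weak solutions}\label{sec6}
For a weak solution, $\nu=0$ forces $U$ to solve the Burgers equation \eqref{burgers} without shocks. This limits how fast $U$ can decrease at the initial time.

\begin{lemma}\label{holder}
Let $m$ be a weak solution on $[0,T)$ with $\nu=0$ and $|m(t)|(\R)\le M$, and put $F=M^4/4$. If $x\le x'$, $0<d<2FT$ and $U_-(x,0)-U_+(x',0)>d$, then $d^2\le4F(x'-x)$.
\end{lemma}

\begin{proof}
By \eqref{nu}, $U(\cdot,t)$ is continuous for a.e.\ $t$. By \eqref{burgers}, $U_t+UU_x=f$ with $|f|\le F$. Fix $c\in\R$ and put $w=U+Ft-c$. Let $\chi$ be smooth and nondecreasing, with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[\delta,+\infty)$. Mollifying in $x$ as in Lemma \ref{energy} justifies the chain rule, which gives
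\[
\chi(w)_t+(c-Ft)\chi(w)_x=\chi'(w)(f+F)-\psi(w)_x\ge-\psi(w)_x,\qquad\psi(w):=\int_0^ws\chi'(s)\,ds .
\]
Here $|\psi|\le\delta$. Integrate over $\R\times(0,t)$ against a nonnegative test function moving with velocity $c-Ft$, and let $\delta\to0$. We find that if $U(\cdot,0)>c$ on an open interval $I$, then $U(\cdot,t)>c-Ft$ a.e.\ on $I+ct-\frac12Ft^2$. Likewise, if $U(\cdot,0)<c'$ on $I'$, then $U(\cdot,t)<c'+Ft$ a.e.\ on $I'+c't+\frac12Ft^2$.

Choose $c'>U_+(x',0)$ with $c:=c'+d<U_-(x,0)$. Take $I=(x-\sigma,x)$ and $I'=(x',x'+\sigma)$ with $\sigma$ small. For $t\le d/(2F)$ the two moving intervals are disjoint, so they keep their order. At $t=d/(2F)$ this says $x+d^2/(4F)\le x'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main4}]
\emph{Step 1. No continuation.} We use the following facts from \cite[Theorem 1.1 and Sections 2, 5]{GL}. The functions $\Phi,\Phi_\xi,\Phi_{\xi\xi}$ are continuous up to $T_{max}$, and $\Phi_\xi>0$ for $t<T_{max}$. For $t\le T_{max}$, $m(t)=\Phi(\cdot,t)\#m_0$ and
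\begin{equation}\label{jacobian}
\begin{aligned}
\Phi_\xi(\xi,t)&=1+2m_0(\xi)\int_0^tQ(\xi,s)\,ds,\\
Q(\xi,t)&:=\frac12\int\sgn(\zeta-\xi)e^{-|\Phi(\xi,t)-\Phi(\zeta,t)|}m_0(\zeta)\,d\zeta .
\end{aligned}
\end{equation}
Here $Q(\xi,t)=u_x(\Phi(\xi,t),t)$ for $t<T_{max}$.

We work at $t=T_{max}$. Set
\[
\mathcal V(\xi)=\iint_{\zeta<\xi<\zeta'}e^{\Phi(\zeta)-\Phi(\zeta')}m_0(\zeta)m_0(\zeta')\,d\zeta\,d\zeta' .
\]
Then $\mathcal V'=2m_0Q=\partial_t\Phi_\xi$. This is nonpositive at every zero of $\Phi_\xi$, since $\Phi_\xi$ is positive at earlier times. At a nondegenerate zero $\xi_0$ it is negative, because $m_0(\xi_0)\ne0$ by \eqref{jacobian}.

If $\Phi^{-1}(x)=[\xi_1,\xi_2]$, then $U_-(x)=\mathcal V(\xi_1)$, $U_+(x)=\mathcal V(\xi_2)$, and $\mathcal V$ is nonincreasing on $[\xi_1,\xi_2]$. Hence there is $c>0$ such that, for small $h>0$,
\[
U_-(\Phi(\xi_0))-U_+(\Phi(\xi_0+h))\ge\mathcal V(\xi_0)-\mathcal V(\xi_0+h)>ch .
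\]
The $C^1$ function $\Phi_\xi$ attains its minimum $0$ at $\xi_0$, so $\Phi(\xi_0+h)-\Phi(\xi_0)=o(h^2)$. By Lemma \ref{holder}, $m(T_{max})$ is not the initial value of a weak solution with $\nu=0$.

\emph{Step 2. Concentrated data.} The data $\lambda m_0(\lambda x)$ all have the same $L^1$ norm $M$. By \eqref{bounds} and \eqref{jacobian}, $|\partial_tQ|\le M^3/4$. As $\lambda\to+\infty$,
\[
Q(\xi/\lambda,0)\to Q_0(\xi):=\frac12\int\sgn(\zeta-\xi)m_0(\zeta)\,d\zeta .
\]
The function $m_0Q_0=-\frac12(Q_0^2)'$ has integral zero and does not vanish identically. So it is negative at some $\bar\xi$. By \eqref{jacobian}, $\Phi_\xi(\bar\xi/\lambda,t)\le1-c\lambda t+C\lambda t^2$ for large $\lambda$, with $c,C>0$ independent of $\lambda$. Hence $T_{max}=O(1/\lambda)$. At any $\xi$ with $Q(\xi,T_{max})=0$, \eqref{jacobian} now gives $\Phi_\xi(\xi,T_{max})\ge1-C\lambda T_{max}^2>0$. So the blow-up is nondegenerate, and (i) is proved.

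\emph{Step 3. Proof of $\mathrm{(ii)}$.} For $m\ge0$ we have $E\le M^2/2$, with equality only for a single atom. Both $E$ and $M$ are constant. So either $m$ is a single peakon, or $m(t)$ is never a single atom. Assume the latter.

By Lemma \ref{lagrange}, $r(t)=\max\supp m(t)=\lim_{y\to M}X(y,t)$ is finite. If $r(t)$ carried an atom of weight $p$, then $[U]=-pb_-<0$ there, and $\nu(t)\ne0$. So for a.e.\ $t$ there is no atom at $r(t)$. At such times $v(\cdot,t)$ is continuous at $r(t)$ and vanishes there. Letting $y\to M$ in the integrated form of \eqref{dynamics} gives $r(t)=r(0)$.

No label moves to the left, so the support stays in $[-L,L]$. Lemma \ref{escape} gives $T\le T_*$.
\end{proof}

\end{document}
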